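\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the scaling law for biomembranes]{A null Lagrangian and a short proof of the scaling law for pattern formation in biomembranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scaling law, null Lagrangian, interpolation inequalities, biomembranes}
\subjclass{49S05, 74K15, 46E35}

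\begin{document}

\begin{abstract}
We give a short proof of the energy scaling law of Ginster, Pe\v{s}i\'c and Zwicknagl for a membrane whose curvature is coupled to its composition. The coupling term is controlled by subtracting one explicit total derivative, built from a triangle wave. The proof uses neither Fourier series nor an approximation of the order parameter, and it yields explicit constants.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns a model of Komura, Shimokawa and Andelman \cite{KSA} (see also \cite{LA}), in which domains form in a lipid membrane because its two components prefer opposite curvatures. In one dimension the energy is
\begin{equation}\label{eq:F}
\cF(u,h):=\int_0^1\Big(W(u)+\frac b2|u'|^2+\frac\sigma2|h'|^2+\frac\kappa2|h''|^2+\Lambda uh''\Big)\,dx .
\end{equation}
Here $u$ describes the composition, $h$ is the height of the membrane, and $W$ is a double-well potential vanishing at the pure phases $\pm1$. The positive parameters $b$, $\sigma$, $\kappa$ and $\Lambda$ measure line tension, surface tension, bending rigidity and coupling strength. Only the last term can be negative, and the question is when it outweighs the others.

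For weak coupling, $\Gamma$-limits of perimeter type were obtained in \cite{FHLZ,GHPZ}. For a sharp-interface version of the model, the critical coupling was found in \cite{BKM}. Ginster, Pe\v{s}i\'c and Zwicknagl \cite{GPZ} determined, up to constant factors, both the threshold between weak and strong coupling for \eqref{eq:F} and the infimal energy on either side of it. For the lower bound they eliminate $h$ by Fourier series. They bound the resulting nonlocal term by an interpolation inequality, inspired by \cite{CKO,Choksi}, whose proof requires error and gradient estimates for a Cl\'ement-type approximation of $u$. Four parameter regimes are then treated in turn.

We prove the same theorem by keeping $h$, so that the problem stays local, and subtracting a total derivative (a null Lagrangian) from the coupling term. What remains can be estimated pointwise. Proving lower bounds by means of null Lagrangians is a classical idea; see \cite{Modica} for phase transitions, \cite{JK} for the Aviles--Giga energy and \cite{Helein} for the isoperimetric inequality. Our contribution is the choice of a null Lagrangian that fits \eqref{eq:F}.

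After fixing notation, we state the theorem in Section \ref{sec:main}. Section \ref{sec:prelim} contains two standard estimates, and Section \ref{sec:interpol} the key inequality. The proof is completed in Section \ref{sec:scaling}. Section \ref{sec:further}, which is not needed for the scaling law, gives short proofs of the two main interpolation inequalities of \cite{GPZ}.

\medskip
\noindent\textbf{Notation.}
In Sections 1--4, $\int$ means $\int_0^1\dots\,dx$ and $\|\cdot\|$ is the norm of $L^2(0,1)$. We write $W^{k,2}_\per$ for the $1$-periodic functions in $W^{k,2}_{\mathrm{loc}}(\R)$ and use continuous representatives. As in \cite{GPZ}, the admissible set is
\[
\cA:=\Big\{(u,h)\in W^{1,2}_\per\times W^{2,2}_\per:\ |u|\le1,\ \int u=\int h=0\Big\}.
\]
We split the energy as $\cF(u,h)=E(u)+H(h)+\Lambda\int uh''$, where
\[
E(u):=\int\Big(W(u)+\frac b2|u'|^2\Big),\qquad H(h):=\frac\sigma2\|h'\|^2+\frac\kappa2\|h''\|^2 .
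\]

\begin{assumption}\label{ass:W}\leavevmode
\begin{itemize}
\item[(H1)] $W:[-1,1]\to[0,\infty)$ is continuous and vanishes exactly at $\pm1$.
\item[(H2)] For some $c_W>0$ we have $W(t)\ge c_W(1-|t|)^2$ on $[-1,1]$.
\end{itemize}
\end{assumption}
Decreasing $c_W$ if necessary, we take $c_W\le\frac12$. We put $K:=8+\max W$. The third hypothesis (H3) of \cite{GPZ} follows from these two, and our proof of the scaling law does not use it.

\subsection{Overview and main result}\label{sec:main}
With $\tau:=\max\{\sigma,\kappa\}$, the threshold for $\Lambda^2$ is
\begin{equation}\label{eq:M}
M:=\max\big\{b\sigma,\ b\kappa,\ (b\sigma\kappa)^{1/2},\ b^{1/2}\kappa\big\}
=\max\big\{b\tau,\ (b\tau\kappa)^{1/2}\big\}.
\end{equation}
The following is \cite[Theorem 1.3]{GPZ}, with explicit constants.

\begin{theo}\label{th:main}
Let Assumption \ref{ass:W} hold, and set $c:=c_W/12$ and $C:=96K$. Let $\Lambda,\kappa,\sigma,b>0$ be arbitrary. If $\Lambda^2\ge CM$, then
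\begin{equation}\label{eq:strong}
-\frac{\Lambda^2}{2\kappa}\le\inf_\cA\cF\le-c\,\frac{\Lambda^2}{\kappa}.
\end{equation}
If $\Lambda^2\le cM$, then
\begin{equation}\label{eq:weak}
c\min\{b^{1/2},1\}\le\inf_\cA\cF\le C\min\{b^{1/2},1\}.
\end{equation}
\end{theo}

The difficult part is the lower bound in \eqref{eq:weak}. We deduce it from the single estimate
\begin{equation}\label{eq:coupling}
\Big(\int uh''\Big)^2\le\frac{4}{c_WM}\,E(u)\,H(h)\qquad\text{for all }(u,h)\in\cA .
\end{equation}
Each of the two entries on the right of \eqref{eq:M} comes from an integration by parts. The usual one gives $b\tau$, and a nonlinear one (Proposition \ref{prop:key}) gives $(b\tau\kappa)^{1/2}$.

For the upper bounds we take the trapezoidal profiles $u$, and their number of oscillations, from \cite[Section 4.1]{GPZ}. We shorten the computation by choosing $h''$ to be a multiple of $u$.

\section{Preliminaries}\label{sec:prelim}
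If $h\in W^{2,2}_\per$ has period $1/n$ with $n\in\N$, then $h'$ has a zero in each period interval $I$. Hence $|h'|^2\le\frac1n\int_I|h''|^2\,dx$ on $I$, and we obtain Poincar\'e's inequality
\begin{equation}\label{eq:poincare}
\|h'\|\le\tfrac1n\|h''\| .
\end{equation}
We also need the usual Modica--Mortola bounds, cf.\ \cite{Modica} and \cite[Proposition 2.1]{GPZ}.

\begin{proposition}\label{prop:MM}
Every $(u,h)\in\cA$ satisfies
\[
2\int(1-|u|)\,|u'|\le\frac{E(u)}{c_Wb^{1/2}}
\qquad\text{and}\qquad
E(u)\ge\frac{c_W}{2}\min\{b^{1/2},1\}.
\]
\end{proposition}

\begin{proof}
Let $w:=1-|u|$. The first bound follows from
\[
W(u)+\tfrac b2|u'|^2\ge c_W\big(w^2+b|u'|^2\big)\ge2c_Wb^{1/2}\,w|u'| .
\]
Since $u$ has mean zero, $w$ equals $1$ somewhere. The second bound therefore follows from
\[
1\le\min w^2+\int|(w^2)'|\le\int w^2+2\int w|u'|\le\big(1+b^{-1/2}\big)\frac{E(u)}{c_W}.\qedhere
\]
\end{proof}

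\section{An interpolation inequality}\label{sec:interpol}
Let $f(t):=1-\dist(t,1+4\Z)$ be the triangle wave of period $4$. It is odd and $1$-Lipschitz, it satisfies $f(t)=t$ on $[-1,1]$, and it is symmetric about both wells:
\begin{equation}\label{eq:sym}
f(t)=f(2e-t)\qquad\text{for }t\in\R,\ e\in\{-1,1\}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $u,p\in W^{1,2}_\per$ with $|u|\le1$. Then
\begin{equation}\label{eq:key}
\Big(\int up'\Big)^2\le4\int(1-|u|)\,|u'|\ \int|p|\,|p'| .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
A:=\frac{f(u+p)-f(u-p)}2,\qquad B:=\frac{f(u+p)+f(u-p)}2 .
\]
Then $Au'+Bp'$ is the derivative of the periodic function $\frac12\int_{u-p}^{u+p}f(t)\,dt$, so its integral vanishes. Since $f$ is $1$-Lipschitz and $f(u)=u$, we have $|u-B|\le|p|$. By \eqref{eq:sym},
\[
|A|=\tfrac12\,|f(u+p)-f(2e-u+p)|\le|u-e|\qquad\text{for }e=\pm1,
\]
that is, $|A|\le1-|u|$. Consequently,
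\begin{equation}\label{eq:additive}
\Big|\int up'\Big|=\Big|\int\big((u-B)p'-Au'\big)\Big|\le\int|p|\,|p'|+\int(1-|u|)\,|u'| .
\end{equation}
To obtain \eqref{eq:key}, replace $p$ by $\lambda p$, divide by $\lambda$, and take the infimum over $\lambda>0$.
\end{proof}

\begin{remark}
The choice of $f$ has a simple explanation. Ordinary integration by parts differentiates the product $up$. We want to replace this product by a function $G(u,p)$ with Lipschitz gradient which agrees with it to first order at $p=0$, but satisfies $\partial_uG=0$ at the wells $u=\pm1$. These are initial and Neumann conditions for a vibrating string on $[-1,1]$, with $p$ as time, and $G=\frac12\int_{u-p}^{u+p}f(t)\,dt$ is d'Alembert's solution.

The constant in \eqref{eq:key} is optimal: if $(u,p)$ runs once around the boundary of $[-1,1]^2$, both sides equal $16$.
\end{remark}

\section{Proof of the scaling law}\label{sec:scaling}
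Since $c=c_W/12\le1/24$ and $C\ge K$, Theorem \ref{th:main} follows from Propositions \ref{prop:ub} and \ref{prop:lb} below.

\subsection{Upper bound}
\begin{proposition}\label{prop:ub}
For all parameters, $\inf_\cA\cF\le K\min\{b^{1/2},1\}$. If $\Lambda^2\ge96KM$, then $\inf_\cA\cF\le-\Lambda^2/(24\kappa)$.
\end{proposition}

\begin{proof}
For $n\in\N$ let $\varepsilon:=\min\{nb^{1/2},1\}$, and let $u_n(x)$ be $f(4nx)/\varepsilon$ truncated at $\pm1$. This function is odd and $1/n$-periodic, so it has mean zero over a period. Moreover, $\|u_n\|^2\ge\int f(4nx)^2=\frac13$. The set $\{|u_n|<1\}\cap(0,1)$ has measure $\varepsilon$, and $|u_n'|=4n/\varepsilon$ on it. Thus
\begin{equation}\label{eq:En}
E(u_n)\le\varepsilon\max W+\frac{8bn^2}{\varepsilon}\le K\max\{nb^{1/2},\,n^2b\}.
\end{equation}
The first claim follows by testing with $(u_1,0)$ if $b\le1$, and with $(0,0)$ if $b>1$.

For the second claim take $n:=\lceil(\tau/\kappa)^{1/2}\rceil$, so that $\sigma\le\kappa n^2\le4\tau$. By \eqref{eq:En} and \eqref{eq:M},
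\[
E(u_n)\le\frac{4KM}{\kappa}\le\frac{\Lambda^2}{24\kappa}.
\]
Let $h$ be the $1/n$-periodic solution of $h''=-\frac{\Lambda}{2\kappa}u_n$ with mean zero. By \eqref{eq:poincare} we have $H(h)\le\kappa\|h''\|^2=\frac{\Lambda^2}{4\kappa}\|u_n\|^2$. Hence
\[
\cF(u_n,h)\le E(u_n)+\Big(\frac{\Lambda^2}{4\kappa}-\frac{\Lambda^2}{2\kappa}\Big)\|u_n\|^2
\le\frac{\Lambda^2}{24\kappa}-\frac{\Lambda^2}{12\kappa}=-\frac{\Lambda^2}{24\kappa}.\qedhere
\]
\end{proof}

\subsection{Lower bound}
\begin{proposition}\label{prop:lb}
For all parameters, $\inf_\cA\cF\ge-\Lambda^2/(2\kappa)$. If $\Lambda^2\le c_WM/2$, then $\inf_\cA\cF\ge\frac{c_W}{4}\min\{b^{1/2},1\}$.
\end{proposition}

\begin{proof}
Let $(u,h)\in\cA$, and write $E=E(u)$ and $H=H(h)$. As in \cite{GPZ}, the first claim follows from $|u|\le1$ and $\frac\kappa2|h''|^2+\Lambda uh''\ge-\frac{\Lambda^2}{2\kappa}u^2$.

We have $\kappa\|h''\|^2\le2H$, and by \eqref{eq:poincare} with $n=1$ also $\tau\|h'\|^2\le2H$. Integration by parts gives
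\[
\Big(\int uh''\Big)^2\le\|u'\|^2\,\|h'\|^2\le\frac{4EH}{b\tau}.
\]
Proposition \ref{prop:key} with $p=h'$, followed by Proposition \ref{prop:MM}, gives
\[
\Big(\int uh''\Big)^2\le\frac{2E}{c_Wb^{1/2}}\,\|h'\|\,\|h''\|\le\frac{4EH}{c_W(b\tau\kappa)^{1/2}}.
\]
As $c_W\le1$, these two bounds prove \eqref{eq:coupling}. If $\Lambda^2\le c_WM/2$, it follows that
\[
\Lambda\Big|\int uh''\Big|\le(2EH)^{1/2}\le\frac E2+H .
\]
Therefore $\cF(u,h)\ge E/2\ge\frac{c_W}4\min\{b^{1/2},1\}$ by Proposition \ref{prop:MM}.
\end{proof}

The proof of Theorem \ref{th:main} is complete.

\section{Further interpolation inequalities}\label{sec:further}
Besides the scaling law, \cite{GPZ} contains two interpolation results in arbitrary dimension $d$, and these also have short proofs. On the torus $\Pi^d=\R^d/\Z^d$ or a domain in $\R^d$, both denoted by $\Omega$, we set
\[
E_\delta(u):=\int_\Omega\Big(\frac1\delta W(u)+\delta|\nabla u|^2\Big)dx,
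\qquad
P(u):=\int_\Omega(1-|u|)\,|\nabla u|\,dx
\]
for $u\in W^{1,2}(\Omega;[-1,1])$ and $\delta>0$. By (H2), $2c_W^{1/2}P(u)\le E_\delta(u)$.

\subsection{The nonlocal inequality}
The next statement implies \cite[Proposition 1.5]{GPZ}, because $2/N\le1/L+L/N^2$ for all $L>0$. It is a dual form of \eqref{eq:additive}.

\begin{proposition}
Let $u\in W^{1,2}(\Pi^d;[-1,1])$ have Fourier coefficients $\hat u_k$, and let $N,\delta>0$. With $m_k:=\min\{1,|k|^2/N^2\}$,
\[
S:=\sum_{k\in\Z^d}m_k|\hat u_k|^2\le\frac{2\sqrt d}{\pi N}\,P(u)\le\frac{\sqrt d}{\pi c_W^{1/2}N}\,E_\delta(u).
\]
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ now be the norm of $L^2(\Pi^d)$. Choose $h\in W^{2,2}(\Pi^d)$ such that $\Delta h$ has Fourier coefficients $m_k\hat u_k$. Parseval's identity gives
\[
\int_{\Pi^d}u\,\Delta h\,dx=S,\qquad
\sum_j\|\partial_j^2h\|^2\le\|\Delta h\|^2\le S,\qquad
\|\nabla h\|^2\le\frac{S}{(2\pi N)^2}.
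\]
Apply \eqref{eq:additive} with $p=\pi N\partial_jh$ on almost every line in the $j$-th coordinate direction. Integrating over these lines and summing over $j$, we obtain
\[
S\le\pi N\sum_j\|\partial_jh\|\,\|\partial_j^2h\|+\frac{\sqrt d}{\pi N}P(u)\le\frac S2+\frac{\sqrt d}{\pi N}P(u).\qedhere
\]
\end{proof}

\subsection{Fractional Sobolev seminorms}
The last statement is \cite[Theorem 1.4]{GPZ}. Here we only combine the standard estimate for translations with the inequality (H3) of \cite{GPZ} (see also \cite{Choksi}), which we reprove as \eqref{eq:H3}.

\begin{proposition}
Let $\Omega\subset\R^d$ be open, bounded and convex, and let $s\in(0,1)$. There is $C'=C'(\Omega,s,c_W)$ such that for all $u\in W^{1,2}(\Omega;[-1,1])$ and $\delta\in(0,\frac12)$,
\[
\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy\le C'E_\delta(u)\cdot
\begin{cases}
1&\text{if }s<\frac12,\\
|\ln\delta|&\text{if }s=\frac12,\\
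\delta^{1-2s}&\text{if }s>\frac12.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\phi$ be a primitive of $\dist(\cdot,\{\pm1\})$. The set $\{\phi'\le r\}$ has measure at most $4r$. So for $t_1,t_2\in\R$ and $\ell:=|t_1-t_2|$, the layer-cake formula gives
\begin{equation}\label{eq:H3}
|\phi(t_1)-\phi(t_2)|\ge\int_0^{\ell/4}(\ell-4r)\,dr=\tfrac18|t_1-t_2|^2 .
\end{equation}
For $z\in\R^d$ let $\Omega_z:=\Omega\cap(\Omega-z)$. Since $\Omega$ is convex, integration along segments shows that
\[
\int_{\Omega_z}|v(x+z)-v(x)|^q\,dx\le|z|^q\int_\Omega|\nabla v|^q\,dx\qquad\text{for }v\in W^{1,q}(\Omega),\ 1\le q<\infty.
\]
We use this once with $v=u$, $q=2$, and once with $v=\phi\circ u$, $q=1$. Together with \eqref{eq:H3} this yields
\[
\int_{\Omega_z}|u(x+z)-u(x)|^2\,dx\le\min\Big\{\frac{|z|^2}{\delta},\ \frac{4|z|}{c_W^{1/2}}\Big\}E_\delta(u).
\]
Multiply by $|z|^{-d-2s}$ and integrate over $|z|<R:=\max\{1,\diam\Omega\}$. The double integral in the statement is then at most a constant, depending on $d$ and $c_W$, times
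\[
E_\delta(u)\Big(\frac1\delta\int_0^\delta r^{1-2s}\,dr+\int_\delta^Rr^{-2s}\,dr\Big).
\]
Evaluating the two integrals gives the three cases.
\end{proof}

\end{document}
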